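\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\qed}{\hfill \rule{2.3mm}{2.3mm}\medskip}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\Lor}{L^{N,1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{\bf Sharp uniform error estimates for periodic homogenization of semilinear elliptic systems with non-smooth data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
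\noindent
We study Dirichlet problems in bounded Lipschitz domains $\Omega\subset\R^N$ for the systems
$$
\partial_{x_i}\Big(a^{\al\beta}_{ij}(x/\ve)\partial_{x_j}u^\beta(x)+b_i^\al(x,u(x))\Big)=b^\al(x,u(x)).
$$
Let $u_\ve$ be the solution near a non-degenerate solution $u_0$ of the homogenized problem. We bound $\|u_\ve-u_0\|_\infty$ by the modulus of continuity of $\nabla u_0$ in the Lorentz space $\Lor$. For $u_0\in W^{2,p}$ this gives the rates $\ve$ if $p>N$, $\ve|\ln\ve|^{1-1/N}$ if $p=N$, and $\ve^{2-N/p}$ if $N/2<p<N$. All three are optimal. For $N=2$ and $p>2$, Nefedov and Recke had obtained the rates $\ve^\lambda$ with $\lambda<1/2$.

The diffusion tensor is periodic, bounded, measurable and coercive, and it need not be symmetric. If $N\ge3$, we take it to be triangular, and we show that this assumption cannot be omitted.

The proof rests on an alternative at each boundary point: either $\nabla u_0$ is controlled by its own oscillation, or the boundary, being a level set of $u_0$, is flat there.
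\end{abstract}

\section{Introduction}

Nefedov and Recke \cite{II} proved existence, local uniqueness and a uniform error estimate in the periodic homogenization of planar semilinear elliptic systems with non-smooth data. Here we determine the optimal order of the error, in the plane and, for triangular systems, in every space dimension. The problem is
\begin{equation}\label{bvp}
\left.
\begin{array}{l}
\partial_{x_i}\Big(a^{\al\beta}_{ij}(x/\ve)\partial_{x_j}u^\beta(x)+b_i^\al(x,u(x))\Big)=b^\al(x,u(x))\mbox{ in }\Omega,\\
u^\al(x)=0\mbox{ on }\partial\Omega,
\end{array}
\right\}\ \al=1,\ldots,n.
\end{equation}
We use the summation convention, with Greek indices running from $1$ to $n$ and Latin indices from $1$ to $N$, and we abbreviate $a\nabla u\cdot\nabla\vp:=a_{ij}^{\al\beta}\partial_ju^\beta\partial_i\vp^\al$. Our assumptions on the domain and the diffusion tensor are
\begin{align}
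&\Omega\mbox{ is a bounded Lipschitz domain in }\R^N,\ N\ge2,\label{Omass}\\
&a_{ij}^{\al\beta}\in L^\infty(\R^N)\mbox{ are $\Z^N$-periodic},\label{perass}\\
&\int_{\R^N}a\nabla\vp\cdot\nabla\vp\,dy\ge c_0\int_{\R^N}|\nabla\vp|^2dy\ \mbox{ for some $c_0>0$ and all }\vp\in C_c^\infty(\R^N;\R^n),\label{coer}\\
&N=2,\ \mbox{ or }\ a_{ij}^{\al\beta}=0\mbox{ for all }\al>\beta.\label{struct}
\end{align}
The functions $b_i^\al,b^\al$ are measurable in $x$ and $C^1$ in $u$, and there is $q>N$ such that for all $M>0$
\begin{equation}\label{bass}
\sup_{|u|\le M}\big(|b_i^\al(\cdot,u)|+|\partial_ub_i^\al(\cdot,u)|\big)\in L^q(\Omega),\quad
\sup_{|u|\le M}\big(|b^\al(\cdot,u)|+|\partial_ub^\al(\cdot,u)|\big)\in L^{q/2}(\Omega).
\end{equation}

The correctors $v_j^{\al\beta}\in W^{1,2}_{\rm loc}(\R^N)$ are the $\Z^N$-periodic solutions with mean value zero of the cell problems
\begin{equation}\label{cell}
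\partial_{y_i}\Big(a_{ij}^{\al\beta}+a_{ik}^{\al\gamma}\partial_{y_k}v_j^{\gamma\beta}\Big)=0\mbox{ in }\R^N.
\end{equation}
They exist and are unique, and the homogenized tensor
$$
\hat a_{ij}^{\al\beta}:=\int_{(0,1)^N}\Big(a_{ij}^{\al\beta}+a_{ik}^{\al\gamma}\partial_{y_k}v_j^{\gamma\beta}\Big)dy
$$
inherits \eqref{coer}, see \cite[Section 2.2]{Shen}. For a matrix $P\in\R^{n\times N}$ we write $(vP)^\al:=v_j^{\al\beta}P_j^\beta$. The correctors of the adjoint tensor $(a^*)_{ij}^{\al\beta}:=a_{ji}^{\beta\al}$ are denoted by $v^*$. The homogenized problem and its linearization at $u_0$ are
\begin{align}
&\partial_{x_i}\Big(\hat a^{\al\beta}_{ij}\partial_{x_j}u^\beta+b_i^\al(x,u)\Big)=b^\al(x,u)\mbox{ in }\Omega,\quad u=0\mbox{ on }\partial\Omega,\label{hom}\\
&\partial_{x_i}\Big(\hat a^{\al\beta}_{ij}\partial_{x_j}u^\beta+\partial_{u^\gamma}b_i^\al(x,u_0)u^\gamma\Big)=\partial_{u^\gamma}b^\al(x,u_0)u^\gamma\mbox{ in }\Omega,\quad u=0\mbox{ on }\partial\Omega.\label{lin}
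\end{align}
A weak solution of \eqref{bvp}, \eqref{hom} or \eqref{lin} is an element of $W_0^{1,2}(\Omega;\R^n)\cap C(\overline\Omega;\R^n)$ which satisfies the system in the sense of distributions.

To state the result we need the Lorentz norm
$$
\|f\|_{\Lor}:=\int_0^\infty\big|\{x\in\R^N:|f(x)|>t\}\big|^{1/N}dt.
$$
It dominates the $L^N$-norm, and on bounded sets it is dominated by a multiple of any $L^p$-norm with $p>N$. We define the modulus of continuity of $\nabla u$ by
\begin{equation}\label{omdef}
\omega(u,\ve):=\inf_U\ \sup_{|h|\le\ve}\|U(\cdot+h)-U\|_{\Lor}.
\end{equation}
The infimum is taken over all compactly supported $U\in\Lor(\R^N;\R^{n\times N})$ with $U=\nabla u$ in $\Omega$, and $\inf\emptyset:=\infty$. Finally, we set
$$
\tau_p(\ve):=\begin{cases}
\ve&\mbox{if }N<p<\infty,\\
\ve|\ln\ve|^{1-1/N}&\mbox{if }p=N,\\
\ve^{2-N/p}&\mbox{if }N/2<p<N.
\end{cases}
$$

\begin{theorem}\label{main}
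Assume \eqref{Omass}--\eqref{bass}. Let $u_0$ be a weak solution of \eqref{hom} for which zero is the only weak solution of \eqref{lin}. Then there are $\ve_0,\delta,C>0$ with the following properties.

(i) For $0<\ve\le\ve_0$, problem \eqref{bvp} has exactly one weak solution $u_\ve$ with $\|u_\ve-u_0\|_\infty\le\delta$, and $\|u_\ve-u_0\|_\infty\to0$ as $\ve\to0$.

(ii) For $0<\ve\le\ve_0$ we have
\begin{equation}\label{mainest}
\|u_\ve-u_0\|_\infty\le C\,\omega(u_0,\ve).
\end{equation}

(iii) If $u_0\in W^{2,p}(\Omega;\R^n)$ with $N/2<p<\infty$, then $\|u_\ve-u_0\|_\infty=O(\tau_p(\ve))$. In particular,
\begin{equation}\label{rate}
\|u_\ve-u_0\|_\infty=O(\ve)\quad\mbox{if }p>N.
\end{equation}

(iv) Let $0<\theta<1$. If $u_0\in C^{1,\theta}(\overline\Omega;\R^n)$, or if $u_0\in W^{1+\theta,p}(\Omega;\R^n)$ with $p>N$, then $\|u_\ve-u_0\|_\infty=O(\ve^\theta)$.
\end{theorem}

The second theorem shows that these rates are optimal and that \eqref{struct} cannot be omitted. We speak of \emph{linear data} if $b_i^\al$ and $b^\al$ satisfy \eqref{bass} and do not depend on $u$. In that case \eqref{lin} has only the trivial solution.

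\begin{theorem}\label{opt}
In (i)--(iii) assume \eqref{Omass}--\eqref{struct}.

(i) In the situation of Theorem \ref{main}, let $u_0$ be $C^1$ near a point $x_0\in\Omega$ with $v\nabla u_0(x_0)\not\equiv0$. Then $\liminf_{\ve\to0}\ve^{-1}\|u_\ve-u_0\|_\infty>0$.

(ii) Let $v\not\equiv0$, $N/2<p<\infty$ and $0<\tau(\ve)=o(\tau_p(\ve))$. Then there are linear data such that $u_0\in W^{2,p}(\Omega;\R^n)$ and $\|u_\ve-u_0\|_\infty\ne O(\tau(\ve))$.

(iii) Let $v^*\not\equiv0$, $0\le\theta<1$ and $0<\tau(\ve)=o(\ve^\theta)$. Then there are linear data such that $u_0\in C^{1,\theta}(\overline\Omega;\R^n)$ and $\|u_\ve-u_0\|_\infty\ne O(\tau(\ve))$. Here $C^{1,0}:=C^1$. In particular, the convergence in Theorem \ref{main}(i) can be arbitrarily slow.

(iv) Let $N=n\ge3$, and let $\Omega$ be the unit ball. There are a tensor $a=a^*$ with \eqref{perass} and \eqref{coer} and linear data in $C^\infty(\overline\Omega)$ such that $u_0\in C^\infty(\overline\Omega;\R^n)$, but \eqref{bvp} has no bounded solution in $W_0^{1,2}(\Omega;\R^n)$ for $\ve=1,1/2,1/3,\ldots$
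\end{theorem}

\begin{remark}\rm
The closest earlier results are the following. For $N=2$, \cite[Theorem 1.1]{II} gives Theorem \ref{main}(i) and, if $u_0\in W^{2,p}$ with $p>2$, the rates $O(\ve^\lambda)$ for $\lambda<1/2$. For scalar equations and $p>N$, Recke \cite{III} obtained $O(\ve^\lambda)$ for $\lambda<1/N$. He left open whether the first rate can be improved and whether the second can be replaced by $O(\ve)$. Estimate \eqref{rate} answers both questions.

In \cite{H} Recke proved assertion (i), without a rate, under \eqref{struct} for general H-convergent tensors satisfying the Legendre condition. So we do not claim (i) as new. Assertions (i) and (iii) together prove the conjecture of \cite{II} that the main theorem there, including its error estimate, extends to triangular systems in any dimension (with $p>N$ in place of $p>2$). Theorem \ref{opt}(iv), a consequence of De Giorgi's example \cite{DG}, confirms the doubts expressed in \cite{II,III,H} about general systems.
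\end{remark}

\begin{remark}\rm
For linear scalar equations the rate $O(\ve)$ is classical and comes from the maximum principle \cite{BLP}. For linear systems with H\"older continuous coefficients in $C^{1,1}$ domains, the rates $\tau_p$ with $p\ge N$ are due to Kenig, Lin and Shen \cite[Theorem 3.4]{KLS}. Errors in $L^p$ and $W^{1,p}$ are estimated in terms of moduli of continuity in \cite{Senik}.

In Lipschitz domains, sharp boundary layer estimates usually come from Rellich inequalities, which use symmetry, see \cite{ShenB,Shen,SZ}. That route is not available here: for non-symmetric systems the $L^2$ Dirichlet problem in a planar Lipschitz domain need not be solvable, even if the coefficients are constant \cite{VV}.
\end{remark}

\begin{remark}\rm
Our substitute is Lemma \ref{alt}. The critical part of the error is the integral of $|\nabla u_0||\nabla G|$ over a boundary strip of width $\ve$, where $G$ is a Green function. We do not estimate the two factors separately. On scales where $|\nabla u_0|$ dominates the oscillation of $\nabla u_0$, the condition $u_0=0$ on $\partial\Omega$ forces $\partial\Omega$ to be close to a hyperplane, and the averages of $|\nabla G|$ cannot grow across these scales. On the first scale where this fails, $|\nabla u_0|$ can be replaced by its oscillation.
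\end{remark}

\begin{remark}\rm
Assumption \eqref{bass} serves only to make the operator $\cB$ in \eqref{Bdef} continuously differentiable. The assumption on $b_i^\al,b^\al$ made in \cite{II} does this too and may be used instead. Assumption \eqref{struct} is used only to prove the decay estimate \eqref{decay}. Hence Theorem \ref{main} holds whenever \eqref{decay} does, for instance for nearly triangular systems (Remark \ref{near}).
\end{remark}

The paper proceeds as follows. Section \ref{secabs} contains an implicit function theorem which reduces the nonlinear error to a linear one. Theorems \ref{main} and \ref{opt} are proved in Sections \ref{secmain} and \ref{secopt}. In Section \ref{secmixed} we show that \eqref{rate} is false for the mixed boundary conditions which are also treated in \cite{II}. We do not determine the optimal rate for those conditions.

\section{An implicit function theorem with a two-sided estimate}\label{secabs}

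The following statement combines the contraction argument of \cite[Theorem 2.1]{II} with the classical notion of collective compactness \cite{An}. A closely related reduction is used in \cite{H}.

\begin{theorem}\label{ift}
Let $X,Y$ be Banach spaces, $\cB\in C^1(X;Y)$, and $L_\ve\in\mathcal L(Y;X)$ for $0\le\ve\le1$. Suppose that $\{L_\ve f:0<\ve\le1,\ \|f\|_Y\le1\}$ is relatively compact in $X$ and that $L_\ve f\to L_0f$ as $\ve\to0$ for each $f\in Y$. Let $u_0+L_0\cB(u_0)=0$, and let $I+L_0\cB'(u_0)$ be injective.

Then there are $\ve_0,\delta,C>0$ such that for $0<\ve\le\ve_0$ the equation $u+L_\ve\cB(u)=0$ has exactly one solution $u_\ve$ with $\|u_\ve-u_0\|_X\le\delta$, and
$$
C^{-1}\|(L_\ve-L_0)\cB(u_0)\|_X\le\|u_\ve-u_0\|_X\le C\|(L_\ve-L_0)\cB(u_0)\|_X.
$$
\end{theorem}
{\bf Proof }
Put $F_\ve(u):=u+L_\ve\cB(u)$, so that $F_\ve(u_0)=(L_\ve-L_0)\cB(u_0)\to0$. There is $c>0$ with $\|F_\ve'(u_0)w\|_X\ge c\|w\|_X$ for all $w$ and all small $\ve$. Otherwise $w_l+L_{\ve_l}\cB'(u_0)w_l\to0$ for some unit vectors $w_l$ and some $\ve_l\to0$. By compactness a subsequence of $w_l$ would converge to a unit vector $w$, and $w+L_0\cB'(u_0)w=0$, which is excluded. Being a compact perturbation of $I$, the operator $F_\ve'(u_0)$ is therefore invertible.

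The $L_\ve$ are uniformly bounded, so there is $\delta>0$ with $\|F_\ve'(u)-F_\ve'(u_0)\|\le c/2$ for $\|u-u_0\|_X\le\delta$. On this ball the map $u\mapsto u-F_\ve'(u_0)^{-1}F_\ve(u)$ has Lipschitz constant $1/2$, and it moves the center by at most $\|F_\ve(u_0)\|_X/c$. For small $\ve$ the contraction principle gives existence, uniqueness and the upper bound. The lower bound holds because $F_\ve(u_\ve)=0$ and the $F_\ve$ are uniformly Lipschitz continuous on the ball.
\qed

\section{Proof of Theorem \ref{main}}\label{secmain}

In this section \eqref{Omass}--\eqref{bass} are in force and $0<\ve\le1$. We omit target spaces from the notation, write $a^\ve:=a(\cdot/\ve)$, and extend elements of $W_0^{1,2}(\Omega)$ by zero. The formulas
$$
\langle A_\ve u,\vp\rangle:=\int_\Omega a^\ve\nabla u\cdot\nabla\vp\,dx,\qquad
\langle A_0u,\vp\rangle:=\int_\Omega\hat a\nabla u\cdot\nabla\vp\,dx
$$
define isomorphisms from $W_0^{1,2}(\Omega)$ onto $W^{-1,2}(\Omega)$ with uniformly bounded inverses. The linear homogenization error is
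$$
T_\ve u:=A_\ve^{-1}A_0u-u.
$$
Let $X:=C(\overline\Omega)$ and $Y:=W^{-1,q}(\Omega)$. Since $q>N$, the space $L^{q/2}(\Omega)$ embeds into $Y$. By \eqref{bass} and dominated convergence,
\begin{equation}\label{Bdef}
\langle\cB(u),\vp\rangle:=\int_\Omega\big(b_i^\al(x,u)\partial_i\vp^\al+b^\al(x,u)\vp^\al\big)dx
\end{equation}
defines a map $\cB\in C^1(X;Y)$. We are going to verify three statements:
\begin{align}
&\sup_{0<\ve\le1}\|A_\ve^{-1}\|_{\mathcal L(Y;C^{0,\mu}(\overline\Omega))}<\infty\ \mbox{ for some }\mu>0,\label{goal1}\\
&\|T_\ve u\|_\infty\le C\omega(u,\ve)\ \mbox{ for all }u\in W_0^{1,2}(\Omega),\mbox{ with $C$ independent of $u$ and $\ve$},\label{goal2}\\
&\omega(u_0,\ve)=O(\tau_p(\ve))\mbox{ in case (iii)},\qquad\omega(u_0,\ve)=O(\ve^\theta)\mbox{ in case (iv)}.\label{goal3}
\end{align}

They imply Theorem \ref{main}. Indeed, the classical homogenization theorem \cite[Section 2.3]{Shen} says that $A_\ve^{-1}f\rightharpoonup A_0^{-1}f$ in $W_0^{1,2}(\Omega)$ for every $f\in W^{-1,2}(\Omega)$. For $f\in Y$ the convergence is uniform, by \eqref{goal1} and the Arzel\`a--Ascoli theorem. Thus $L_\ve:=A_\ve^{-1}$, $0\le\ve\le1$, has the properties required in Theorem \ref{ift}. The weak solutions of \eqref{bvp} are exactly the solutions $u\in X$ of $u+L_\ve\cB(u)=0$, and likewise for \eqref{hom} and \eqref{lin}. Because $\cB(u_0)=-A_0u_0$, Theorem \ref{ift} gives assertion (i) and
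\begin{equation}\label{equiv}
C^{-1}\|T_\ve u_0\|_\infty\le\|u_\ve-u_0\|_\infty\le C\|T_\ve u_0\|_\infty.
\end{equation}
Now (ii)--(iv) follow from \eqref{goal2} and \eqref{goal3}.

From here on, $c$ and $C$ are positive constants which depend only on $\Omega$, $a$ and fixed exponents, unless stated otherwise. For $y\in\R^N$ and $r,t>0$ we put
$$
d(y):=\dist(y,\partial\Omega),\quad\Sigma_t:=\{y\in\R^N:d(y)<t\},\quad
g_w(y,r):=\Big(\frac1{|B_r(y)|}\int_{B_r(y)}|\nabla w|^2\Big)^{1/2},
$$
where $B_r(y)$ is the open ball. Clearly
\begin{equation}\label{mono}
g_w(y,r)\le(r'/r)^{N/2}g_w(y',r')\quad\mbox{if }B_r(y)\subset B_{r'}(y').
\end{equation}
We use three standard properties of Lipschitz domains. For all $y\in\R^N$ and $r,t>0$,
\begin{equation}\label{strip}
|\Sigma_t\cap B_r(y)|\le Cr^{N-1}\min\{r,t\}.
\end{equation}
Further, there is $\Lambda\ge1$ such that for $z\in\partial\Omega$, $0<r\le\diam\Omega$ and $\phi\in W^{1,1}(\Omega)$
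\begin{gather}
|B_r(z)\cap\Omega|\ge cr^N,\quad|B_r(z)\setminus\overline\Omega|\ge cr^N,\quad\mathcal H^{N-1}(B_r(z)\cap\partial\Omega)\ge cr^{N-1},\label{dens}\\
\min_{\bp\in\R^n}\int_{\partial\Omega\cap B_{2r}(z)}|\phi-\bp|\,d\mathcal H^{N-1}\le C\int_{\Omega\cap B_{\Lambda r}(z)}|\nabla\phi|\,dx.\label{trace}
\end{gather}
For small $r$, \eqref{trace} follows by flattening the boundary and using the trace and Poincar\'e inequalities in a half cube. For the other $r$ one uses these inequalities in $\Omega$. The second bound in \eqref{dens} holds for all $r>0$.

\subsection{Morrey estimates and verification of \eqref{goal1}}

Let $O\subset\R^N$ be open. We call $w\in W_0^{1,2}(\Omega)$ a \emph{solution in $O$} if $\langle A_\ve w,\vp\rangle=0$ for all $\vp\in W_0^{1,2}(\Omega\cap O)$, and an \emph{adjoint solution in $O$} if $\langle A_\ve\vp,w\rangle=0$ for these $\vp$. There is $m_0>2$ such that solutions and adjoint solutions in $B_{2r}(y)$ satisfy the Caccioppoli and Meyers inequalities
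\begin{equation}\label{CM}
g_w(y,r)\le Cr^{-1-N/2}\|w\|_{L^2(B_{2r}(y))},\qquad
\Big(r^{-N}\int_{B_r(y)}|\nabla w|^{m_0}\Big)^{1/m_0}\le Cg_w(y,2r).
\end{equation}
The usual proofs need only \eqref{coer}. For the first inequality one tests with $\zeta^2w$, where $\zeta$ is a cut-off function, and applies \eqref{coer} to $\zeta w$. In balls contained in $\Omega$ one may first subtract a constant from $w$. The second inequality then follows from the Sobolev--Poincar\'e inequality, \eqref{dens} and Gehring's lemma \cite[Chapter V]{Gia}.

For $F\in L^2(\R^N;\R^{n\times N})$ we define $\cR F,\cR^*F\in W_0^{1,2}(\Omega)$ by
$$
\langle A_\ve\cR F,\vp\rangle=\langle A_\ve\vp,\cR^*F\rangle=\int F\cdot\nabla\vp\quad\mbox{for all }\vp\in W_0^{1,2}(\Omega).
$$
Then
\begin{equation}\label{energy}
\|\nabla\cR F\|_{L^2}+\|\nabla\cR^*F\|_{L^2}\le C\|F\|_{L^2},\qquad\int F'\cdot\nabla\cR F=\int F\cdot\nabla\cR^*F'.
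\end{equation}

\begin{lemma}\label{morrey}
There is $\lambda\in(0,1)$ such that the following holds for all $y\in\R^N$.

(i) If $w$ is a solution or an adjoint solution in $B_R(y)$, then
\begin{equation}\label{decay}
\|\nabla w\|_{L^2(B_r(y))}\le C(r/R)^{N/2-1+\lambda}\|\nabla w\|_{L^2(B_R(y))}\quad\mbox{for }0<r\le R.
\end{equation}

(ii) If $0<\mu<\lambda$ and $\|F\|_{L^2(B_r(y))}\le Mr^{N/2-1+\mu}$ for all $r>0$, then $\nabla\cR F$ satisfies the same bound with $CM$ in place of $M$.
\end{lemma}
{\bf Proof }
All balls are centered at $y$. First we note that (i) implies (ii). Split $F$ into its restrictions to $B_r$ and to the annuli $B_{2^{k+1}r}\setminus B_{2^kr}$, $k\ge0$. By \eqref{energy} and \eqref{decay}, their contributions to $\|\nabla\cR F\|_{L^2(B_r)}$ are at most $CMr^{N/2-1+\mu}$ and $C2^{-k(\lambda-\mu)}Mr^{N/2-1+\mu}$, and these can be summed.

If $N=2$, then (i) holds with $\lambda=1-2/m_0$, by \eqref{CM} and H\"older's inequality. If $n=1$, then \eqref{coer} is pointwise ellipticity. In this case (i) is the interior and boundary De Giorgi--Nash estimate \cite[Chapter 8]{GT}, combined with the Caccioppoli and Poincar\'e inequalities.

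Now let $a$ be triangular. Each diagonal block satisfies \eqref{coer}, so (i) and (ii) hold for the $n$ scalar operators with some exponent $\lambda_0$. Fix $\mu\in(0,\lambda_0)$, let $w$ be a solution in $B_R$, and put $M:=R^{1-N/2-\mu}\|\nabla w\|_{L^2(B_R)}$. We show by downward induction on $\al$ that
$$
\|\nabla w^\al\|_{L^2(B_r)}\le CMr^{N/2-1+\mu}\quad\mbox{for }r\le R.
$$
If this is known for all $\beta>\al$, then $F_i:=-1_{B_R}\sum_{\beta>\al}a_{ij}^{\al\beta}(\cdot/\ve)\partial_jw^\beta$ obeys such a bound for all $r>0$. Let $w':=\cR F$, formed with the $\al$-th scalar operator. Then (ii) applies to $w'$, and (i) applies to $w^\al-w'$. This completes the induction and proves \eqref{decay} with $\lambda=\mu$. For adjoint solutions the induction runs upward.
\qed

Every $f\in Y$ has the form $-\dv F$ with $F=0$ outside $\Omega$ and $\|F\|_{L^q}\le C\|f\|_Y$. For $0<\mu<\min\{\lambda,1-N/q\}$, H\"older's inequality shows that Lemma \ref{morrey}(ii) applies at every $y$, with $M=C\|f\|_Y$. Morrey's Dirichlet growth theorem now gives \eqref{goal1}.

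\begin{remark}\label{near}\rm
Estimate \eqref{decay} survives small perturbations of $a$. If $\|\tilde a-a\|_\infty\le\eta$ and $w$ is a solution in $B_R$ for $\tilde a$, then $w-\cR(1_{B_R}(a^\ve-\tilde a^\ve)\nabla w)$ is one for $a$. Hence $\|\nabla w\|_{L^2(B_r)}\le C((r/R)^{N/2-1+\lambda}+\eta)\|\nabla w\|_{L^2(B_R)}$. For small $\eta$, iteration gives \eqref{decay} with $\lambda/2$ in place of $\lambda$. The same applies to adjoint solutions.
\end{remark}

\subsection{Estimates for averaged Green functions}

Fix $x\in\Omega$, $0<\sigma<d(x)$ and a unit vector $e\in\R^n$. Let $(\vp)_r$ be the mean value of $\vp$ over $B_r(x)$, and let $D_R:=B_{2R}(x)\setminus B_R(x)$. Following \cite{GW,HK}, we define $G\in W_0^{1,2}(\Omega)$ by
\begin{equation}\label{Gdef}
\langle A_\ve\vp,G\rangle=e\cdot(\vp)_\sigma\quad\mbox{for all }\vp\in W_0^{1,2}(\Omega).
\end{equation}
It is an adjoint solution outside $\overline{B_\sigma(x)}$. No constant below depends on $x$, $\sigma$ or $e$.

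\begin{lemma}\label{green}
(i) We have $\|\nabla G\|_{L^2(B_\sigma(x))}\le C\sigma^{1-N/2}$ and
\begin{equation}\label{Gann}
\|\nabla G\|_{L^2(D_R)}\le CR^{1-N/2}\min\{1,(d(x)/R)^\lambda\}\quad\mbox{for }R\ge\sigma.
\end{equation}

(ii) There is $\kappa\in(0,\lambda]$, depending only on $\Omega$ and $a$, such that the function
$$
\cK(y):=\Big(1+\frac{|y-x|}{d(y)}\Big)^\kappa\sup_{0<r\le|y-x|/2}g_G(y,r)\ \mbox{ for }|y-x|\ge4\sigma,\qquad\cK(y):=0\ \mbox{ otherwise},
$$
satisfies
\begin{equation}\label{Kest}
\int_{\R^N}|f|\,(|\nabla G|+\cK)\,dy\le C\|f\|_{\Lor}\quad\mbox{for all }f\in\Lor(\R^N).
\end{equation}
\end{lemma}
{\bf Proof }
(i) Let $\|F\|_{L^2}=1$, with $F$ supported in $D_R$ or in $B_\sigma(x)$. In the second case put $R:=\sigma$. For $w:=\cR F$ we have $\int F\cdot\nabla G=e\cdot(w)_\sigma$, so we must estimate $(w)_\sigma$. With $\ell:=N/2-1+\lambda$ we claim that
\begin{equation}\label{offd}
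\|\nabla w\|_{L^2(B_S(x))}\le C(S/R)^\ell\quad\mbox{and}\quad\|\nabla w\|_{L^2(D_S)}\le C(R/S)^\ell\quad\mbox{for }S\ge\sigma.
\end{equation}
The first bound follows from \eqref{energy} and, if $S<R$, from \eqref{decay}. For the second, take $F'$ supported in $D_S$ with $\|F'\|_{L^2}=1$. The same reasoning gives $|\int F'\cdot\nabla w|\le\|\nabla\cR^*F'\|_{L^2(B_{2R}(x))}\le C(R/S)^\ell$.

We average the inequality $|w(y')|\le C\int|\nabla w(y)||y-y'|^{1-N}dy$ over $y'\in B_\sigma(x)$. With $S$ running through $\sigma,2\sigma,4\sigma,\ldots$, we get
$$
|(w)_\sigma|\le C\int\frac{|\nabla w(y)|\,dy}{(|y-x|+\sigma)^{N-1}}\le C\sum_SS^{1-N/2}\min\{S/R,R/S\}^\ell\le CR^{1-N/2}.
$$
If $R\ge4d(x)$, let $S_0$ be the value of $S$ in $[2d(x),4d(x))$. By \eqref{dens}, $w$ vanishes on a fixed fraction of $B_{S_0}(x)$. Poincar\'e's inequality, applied to $(w)_{S_0}$ and to the differences $(w)_{S/2}-(w)_S$, yields
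$$
|(w)_\sigma|\le C\sum_{S\le S_0}S^{1-N/2}\|\nabla w\|_{L^2(B_S(x))}\le CR^{1-N/2}(d(x)/R)^\lambda.
$$

(ii) Fix $m\in(2,m_0)$ and put $\kappa:=\min\{\lambda,\frac12(\frac1m-\frac1{m_0})\}$. Let $R\ge4\sigma$. For $y\in D_R$, the balls in the definition of $\cK(y)$ lie in $D':=B_{3R}(x)\setminus B_{R/2}(x)$. Cover $D'$ by boundedly many balls of radius $R/8$ with centers in $D'$. Then \eqref{CM} and \eqref{Gann} give $\|\nabla G\|_{L^{m_0}(D')}\le CR^{1-N+N/m_0}$. By the maximal theorem in $L^{m_0/2}$, the supremum in the definition of $\cK$ obeys the same bound in $L^{m_0}(D_R)$. Moreover, $\int_{D_R}(1+R/d)^{1/2}dy\le CR^N$ by \eqref{strip}. H\"older's inequality now gives $\|\cK\|_{L^m(D_R)}\le CR^{1-N+N/m}$.

We sum over $R=4\sigma,8\sigma,\ldots$ and use $N(1-1/m)>1$. For every measurable set $E$ we obtain
$$
\int_E\cK\,dy\le C\sum_RR\min\{1,|E|/R^N\}^{1-1/m}\le C|E|^{1/N}.
$$
Taking $E=\{|f|>t\}$ and integrating in $t$, we find $\int|f|\cK\le C\|f\|_{\Lor}$. Outside $B_{4\sigma}(x)$ we have $|\nabla G|\le\cK$ almost everywhere. Finally, (i) gives
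$$
\int_{B_{4\sigma}(x)}|f||\nabla G|\le C\sigma^{1-N/2}\|f\|_{L^2(B_{4\sigma}(x))}\le C\|f\|_{L^N}\le C\|f\|_{\Lor}.
$$
\qed

\subsection{Approximate solutions and their discrepancies}

The next computation with flux correctors is standard, see \cite[Chapter 3]{Shen} and \cite[Section 3]{II}.

\begin{lemma}\label{two}
The correctors $v$ are bounded. Let $u,\vp\in W^{1,2}(\R^N;\R^n)$, let $Z:\R^N\to\R^{n\times N}$ be Lipschitz continuous with compact support, and put $\bar u:=u+\ve v(\cdot/\ve)Z$. Then
\begin{equation}\label{disc}
\Big|\int(a^\ve\nabla\bar u-\hat a\nabla u)\cdot\nabla\vp\Big|\le C\int\big(|\nabla u-Z|+\ve|\nabla Z|\big)|\nabla\vp|.
\end{equation}
The same holds for $a^*$, with its correctors and its homogenized tensor.
\end{lemma}
{\bf Proof }
For one fixed small $\ve$ we apply \eqref{decay} to the functions $Px+\ve v(x/\ve)P$, cut off near $\partial\Omega$. By periodicity,
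$$
\|\nabla v\|_{L^2(B_r(y))}\le Cr^{N/2-1+\lambda}\quad\mbox{for }y\in\R^N,\ r\le1.
$$
Hence $v$ is H\"older continuous and bounded. The functions $s_{ij}^{\al\beta}:=a_{ij}^{\al\beta}+a_{ik}^{\al\gamma}\partial_kv_j^{\gamma\beta}-\hat a_{ij}^{\al\beta}$ obey the same bound as $\nabla v$. They have mean value zero, and $\partial_is_{ij}^{\al\beta}=0$. Let $\Phi$ be the periodic solution with mean value zero of $\Delta\Phi=s$. Then $\partial_i\Phi_{ij}^{\al\beta}=0$, and
$$
|\nabla\Phi(y)|\le C\int_{B_1(y)}|s(y')||y-y'|^{1-N}dy'+C\|s\|_{L^2((0,1)^N)}\le C.
$$
So the functions $\phi_{kij}^{\al\beta}:=\partial_k\Phi_{ij}^{\al\beta}-\partial_i\Phi_{kj}^{\al\beta}$ are bounded and antisymmetric in $k,i$, and $\partial_k\phi_{kij}^{\al\beta}=s_{ij}^{\al\beta}$.

With all periodic functions evaluated at $x/\ve$, we have
$$
(a^\ve\nabla\bar u-\hat a\nabla u)_i^\al=(a_{ij}^{\al\beta}-\hat a_{ij}^{\al\beta})(\partial_ju^\beta-Z_j^\beta)+\ve a_{ik}^{\al\gamma}v_j^{\gamma\beta}\partial_kZ_j^\beta+s_{ij}^{\al\beta}Z_j^\beta.
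$$
Integration by parts and antisymmetry give $\int s_{ij}^{\al\beta}Z_j^\beta\partial_i\vp^\al=-\ve\int\phi_{kij}^{\al\beta}\partial_kZ_j^\beta\partial_i\vp^\al$, first for smooth $\vp$ and then by density. This proves \eqref{disc}. Since \eqref{decay} covers adjoint solutions, the proof applies to $a^*$ as well.
\qed

\subsection{Estimates near the boundary}

We first prove a large-scale Lipschitz estimate at a single flat boundary point. It is a variant of the estimates of Avellaneda and Lin \cite{AL}, Shen \cite{ShenB} and, most closely, Zhuge \cite{Zh}. The iteration goes back to Armstrong and Smart \cite{AS}. We include the proof because flatness is available at one point only.

\begin{lemma}\label{flat}
Let $M\ge1$, $0<\theta\le1$, $z\in\partial\Omega$ and $\ve\le\rho\le\diam\Omega$. Suppose that there is a unit vector $\nu$ with
\begin{equation}\label{flatass}
|\nu\cdot(y-z)|\le Mr(r/\rho)^\theta\quad\mbox{for all }r\in[\ve,\rho]\mbox{ and }y\in\partial\Omega\cap B_r(z).
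\end{equation}
Then every adjoint solution $w$ in $B_\rho(z)$ satisfies $g_w(z,r)\le Cg_w(z,\rho)$ for $\ve\le r\le\rho$. Here $C$ also depends on $M$ and $\theta$.
\end{lemma}
{\bf Proof }
Write $t(y):=\nu\cdot(y-z)$, $t^+:=\max\{t,0\}$, $B_r:=B_r(z)$, $B_r^+:=B_r\cap\{t>0\}$, and
$$
g(r):=g_w(z,r),\qquad[f]_r:=r^{-1-N/2}\|f\|_{L^2(B_r)},\qquad h(r):=M(r/\rho)^\theta+\ve/r.
$$
Let $I:=[K\ve,\rho/K]$, where the large constant $K$ is fixed at the end. By \eqref{mono} we may assume $\rho\ge2K^2\ve$. On $I$ the function $h\le MK^{-\theta}+K^{-1}$ is small.

For $r\in I$ the two caps $B_r\cap\{\pm t>rh(r)\}$ are connected and do not meet $\partial\Omega$. The rest of $B_r$ has measure at most $Ch(r)r^N$. By \eqref{dens}, one cap lies in $\Omega$ and the other outside $\Omega$. Caps of equal sign and nearby radii intersect. So, after a possible change of the sign of $\nu$,
\begin{equation}\label{caps}
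B_r\cap\{t>rh(r)\}\subset\Omega\quad\mbox{and}\quad B_r\cap\{t<-rh(r)\}\cap\Omega=\emptyset\quad\mbox{for all }r\in I.
\end{equation}

\emph{Step 1: approximation.} We claim that for each $r\in I$ there is $w_r\in W^{1,2}(B_{r/4})$ such that
\begin{equation}\label{approx}
\dv((\hat a)^*\nabla w_r)=0\mbox{ in }B_{r/4}^+,\qquad w_r=0\mbox{ for }t\le0,\qquad[w-w_r]_{r/4}\le Ch(r)^{1/2}g(r).
\end{equation}
Put $h:=h(r)$. We use no property of $\Omega$ other than \eqref{caps}, so after a dilation we may assume $r=1$ and $\ve\le h$. We also normalize $\|\nabla w\|_{L^2(B_1)}=1$. Let $\tilde w:=\min\{1,t^+/h\}w$. By \eqref{caps} and Poincar\'e's inequality on lines parallel to $\nu$, we have $\|w\|_{L^2(B_{1/2}\cap\{t<h\})}\le Ch$. Therefore
\begin{equation}\label{wtilde}
\|w-\tilde w\|_{L^2(B_{1/2})}\le Ch,\qquad\|\nabla\tilde w\|_{L^2(B_{1/2})}\le C.
\end{equation}
Take a smooth domain $Q$ of fixed shape with $B_{1/4}^+\subset Q\subset B_{1/2}^+$. Let $w_1\in\tilde w+W_0^{1,2}(Q)$ solve $\dv((\hat a)^*\nabla w_1)=0$ in $Q$, and put $w_1:=0$ for $t\le0$.

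Given $f\in C_c^\infty(Q)$ with $\|f\|_{L^2}=1$, let $\psi\in W_0^{1,2}(Q)$ solve $-\dv(\hat a\nabla\psi)=f$. Then
\begin{equation}\label{dual}
\int_Qf\cdot(\tilde w-w_1)=\int_Q\hat a\nabla\psi\cdot\nabla\tilde w.
\end{equation}
The regularity theory of strongly elliptic systems with constant coefficients \cite[Chapter 4]{McL} gives $\psi\in C^\infty(\overline Q)$ and $\|\psi\|_{W^{2,2}(Q)}\le C$. On $Q':=\{y\in Q:\dist(y,\partial Q)<3h\}$ the trace and Poincar\'e inequalities yield
\begin{equation}\label{psi}
\|\nabla\psi\|_{L^2(Q')}+h^{-1}\|\psi\|_{L^2(Q')}\le Ch^{1/2}.
\end{equation}
Let $\eta$ be a Lipschitz cut-off function with $|\nabla\eta|\le1/h$ which equals one on $Q\setminus Q'$ and vanishes outside $Q$ and within distance $2h$ of $\partial Q$. By \eqref{caps} its support lies in $\Omega\cap B_1$. We apply \eqref{disc} with $u=\eta\psi$, $Z=\eta\nabla\psi$ and $\vp=w$. Since $w$ is an adjoint solution, the term containing $a^\ve$ vanishes. Hence
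$$
\Big|\int_Q\hat a\nabla(\eta\psi)\cdot\nabla w\Big|\le C\big(h^{-1}\|\psi\|_{L^2(Q')}+\|\nabla\psi\|_{L^2(Q')}+h\|\nabla^2\psi\|_{L^2(Q)}\big)\le Ch^{1/2}.
$$
On $Q\setminus Q'$ this integrand equals the one on the right of \eqref{dual}. The integrals of both over $Q'$ are $O(h^{1/2})$, by \eqref{wtilde} and \eqref{psi}. Thus $\|\tilde w-w_1\|_{L^2(Q)}\le Ch^{1/2}$, and \eqref{approx} follows from \eqref{wtilde}.

\emph{Step 2: iteration.} Let $E(r):=\min_{\bp\in\R^n}[w-\bp t^+]_r$, with minimizer $\bp(r)$, and let $J(r):=E(r)+|\bp(r)|$. Since $[t^+]_r$ is a positive constant, $J(r)$ is comparable to $[w]_r$. By \eqref{CM}, \eqref{dens} and Poincar\'e's inequality,
\begin{equation}\label{Jg}
c\,g(r/2)\le J(r)\le Cg(r)\quad\mbox{for }r\le\rho.
\end{equation}
Let $r,r/2\in I$. Since $h(r/2)\le2h(r)$, Step 1 gives $[w-w_{r/2}]_{r/8}\le Ch(r)^{1/2}J(r)$. The function $w_{r/2}-\bp(r)t^+$ solves a constant coefficient system in $B_{r/8}^+$ and vanishes for $t\le0$. The boundary $C^2$-estimate and Taylor's formula at $z$ give, for $0<s\le1/16$,
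$$
\min_\bp\,[w_{r/2}-\bp t^+]_{sr}\le Cs\,[w_{r/2}-\bp(r)t^+]_{r/8}.
$$
Hence $E(sr)\le CsE(r)+C_sh(r)^{1/2}J(r)$. We fix $s$ so that $Cs\le1/2$.

Put $r_k:=s^k\rho/K$, let $l$ be the last index with $r_l\ge2K\ve$, and let $J_*:=\max_{k\le l}J(r_k)$. Summation gives
$$
\sum_{k\le l}E(r_k)\le2E(r_0)+CJ_*\sum_{k\le l}h(r_k)^{1/2}\le2E(r_0)+C\big(K^{-\theta/2}+K^{-1/2}\big)J_*.
$$
Moreover, $|\bp(r_{k+1})-\bp(r_k)|\le CE(r_k)$. Therefore $J_*\le CJ(r_0)+C(K^{-\theta/2}+K^{-1/2})J_*$, with $C$ independent of $K$. We now fix $K$ so large that the last term can be absorbed. By \eqref{Jg} and \eqref{mono}, $g(r_k/2)\le Cg(\rho)$ for $k\le l$. Since $r_l<2K\ve/s$, the remaining radii are covered by \eqref{mono}.
\qed

The next lemma is the key step. It needs no flatness assumption.

\begin{lemma}\label{alt}
Let $u\in W_0^{1,2}(\Omega)$, $H\in C^1(\R^N;\R^{n\times N})$ and
\begin{equation}\label{fdef}
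f:=|\nabla H|+\ve^{-1}1_\Omega|\nabla u-H|.
\end{equation}
Let $\xi\in\Sigma_{3\ve}$ and $\ve\le R\le\diam\Omega$, and suppose that
$$
W(\rho):=\rho^\kappa\int_{B_\rho(\xi)}\frac{f(y)\,dy}{|y-\xi|^{N-1+\kappa}}
$$
is finite for $\rho=R$. Then there is $\rho\in[\ve,R]$ such that every adjoint solution $w$ in $B_R(\xi)$ satisfies
\begin{equation}\label{altest}
|H(\xi)|\,g_w(\xi,\ve)\le C|H(\xi)|\,g_w(\xi,R)+CW(\rho)\,g_w(\xi,\rho).
\end{equation}
\end{lemma}
{\bf Proof }
Put $P:=H(\xi)$. If $W(\ve)\ge|P|$, take $\rho=\ve$. Otherwise $P\ne0$, and we let $\rho$ be the largest number in $[\ve,R]$ with $W(\rho)\le|P|$. Since $W$ is continuous, $\rho=R$ or $W(\rho)=|P|$. In both cases it suffices to prove
\begin{equation}\label{suff}
g_w(\xi,\ve)\le Cg_w(\xi,\rho).
\end{equation}
Put $\rho':=\rho/(\Lambda+3)$. By \eqref{mono} we may assume $\rho'\ge4\ve$.

For $\ve\le r\le\rho$ we have $r^{-N}\int_{B_r(\xi)}|H-P|\le C\int_{B_r(\xi)}|\nabla H||y-\xi|^{1-N}dy$, and $r^{-N}\le\ve^{-1}|y-\xi|^{1-N}$ in $B_r(\xi)$. Hence
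$$
r^{-N}\int_{\Omega\cap B_r(\xi)}|\nabla u-P|\le C\int_{B_r(\xi)}\frac{f(y)\,dy}{|y-\xi|^{N-1}}\le C(r/\rho)^\kappa W(\rho)\le C(r/\rho)^\kappa|P|.
$$
Choose $z\in\partial\Omega$ with $|z-\xi|<3\ve$. Let $\ve\le r\le\rho'$, and put $s:=r(r/\rho)^{\kappa/N}\le r$. Then $B_{\Lambda r}(z)\subset B_{(\Lambda+3)r}(\xi)$. We apply \eqref{trace} to $\phi(y):=Py-u(y)$. Because $u$ has trace zero, we obtain $\bp\in\R^n$ with
$$
\int_{\partial\Omega\cap B_{2r}(z)}|Py-\bp|\,d\mathcal H^{N-1}(y)\le C|P|r^N(r/\rho)^\kappa=C|P|s^N.
$$
For $y\in\partial\Omega\cap B_r(z)$ we average over $\partial\Omega\cap B_s(y)$ and use \eqref{dens}. This gives $|Py-\bp|\le C|P|s$. The same bound holds at $z$, so
$$
|P(y-z)|\le C|P|\,r(r/\rho')^{\kappa/N}\quad\mbox{for }y\in\partial\Omega\cap B_r(z).
$$
Let $\nu$ be the direction of a longest row of $P$. Then \eqref{flatass} holds with $\rho'$ in place of $\rho$, with $\theta=\kappa/N$ and with $M=C$. Since $B_\ve(\xi)\subset B_{4\ve}(z)\subset B_{\rho'}(z)\subset B_\rho(\xi)$, Lemma \ref{flat} and \eqref{mono} give
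$$
g_w(\xi,\ve)\le Cg_w(z,4\ve)\le Cg_w(z,\rho')\le Cg_w(\xi,\rho),
$$
which is \eqref{suff}.
\qed

\subsection{Verification of \eqref{goal2}}

Let $U$ be an extension of $\nabla u$ as in \eqref{omdef}, and put $\omega:=\sup_{|h|\le\ve}\|U(\cdot+h)-U\|_{\Lor}$. Let $S_\ve$ be convolution with a standard mollifier supported in $B_\ve(0)$, and set $H:=S_\ve U$ and $\tilde H:=S_\ve H$. The mollifier has integral one and its gradient has integral zero. So Minkowski's inequality gives
\begin{equation}\label{Hest}
\|U-H\|_{\Lor}+\|U-\tilde H\|_{\Lor}+\ve\|\nabla H\|_{\Lor}+\ve\|\nabla\tilde H\|_{\Lor}\le C\omega.
\end{equation}
Since $H$ has compact support and $\int_E|y-x|^{1-N}dy\le C|E|^{1/N}$ for all measurable $E$, we also have
\begin{equation}\label{Hsup}
\|\tilde H\|_\infty\le\|H\|_\infty\le C\sup_x\int|\nabla H(y)||y-x|^{1-N}dy\le C\|\nabla H\|_{\Lor}\le C\omega/\ve.
\end{equation}
Put $\eta_\ve:=1_\Omega\min\{1,(d/\ve-1)^+\}$. Our approximate solution is
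$$
\bar u_\ve:=u+\ve\eta_\ve\,v(\cdot/\ve)\tilde H\in W_0^{1,2}(\Omega).
$$
By \eqref{Hsup}, $\|\bar u_\ve-u\|_\infty\le C\omega$. It remains to estimate $w:=\bar u_\ve-A_\ve^{-1}A_0u$.

Take $x\in\Omega$, $0<\sigma<\min\{\ve,d(x)\}$, a unit vector $e$, and $G$ from \eqref{Gdef}. We use \eqref{disc} with $Z=\eta_\ve\tilde H$, and then \eqref{Kest} and \eqref{Hest}:
$$
|e\cdot(w)_\sigma|=|\langle A_\ve\bar u_\ve-A_0u,G\rangle|\le C\omega+C\int_{\Sigma_{2\ve}}|\tilde H||\nabla G|\,dy.
$$
By \eqref{Kest} and \eqref{Hsup}, the ball $B_{6\ve}(x)$ contributes at most $C\ve\|\tilde H\|_\infty\le C\omega$ to the last integral. Outside this ball we use $|\tilde H|\le S_\ve|H|$ and Fubini's theorem. This gives
\begin{equation}\label{layer}
|e\cdot(w)_\sigma|\le C\omega+C\int_{\Sigma_{3\ve}\setminus B_{5\ve}(x)}|H(\xi)|\,g_G(\xi,\ve)\,d\xi.
\end{equation}

Let $\xi\in\Sigma_{3\ve}\setminus B_{5\ve}(x)$ and $R:=|\xi-x|/5$. Then $R\ge\ve$ and $5R\le\diam\Omega+3\ve$, so $R\le\diam\Omega$. Also $B_R(\xi)\subset D_{4R}$, so $G$ is an adjoint solution in $B_R(\xi)$. Since $\kappa<1$, the number $W(R)$ is finite for almost all $\xi$, and Lemma \ref{alt} applies to $G$. We estimate the two terms on the right of \eqref{altest}. From \eqref{Gann} and $\kappa\le\lambda$ we get
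$$
g_G(\xi,R)\le Cd(x)^\kappa|\xi-x|^{1-N-\kappa}.
$$
For $y\in B_\rho(\xi)$ we have $|y-x|\ge4R\ge4\sigma$ and $2\rho\le|y-x|/2$. Hence, for almost all such $y$,
$$
\rho^\kappa g_G(\xi,\rho)\le C|y-x|^\kappa g_G(y,2\rho)\le Cd(y)^\kappa\cK(y).
$$
With $f$ from \eqref{fdef}, we arrive at
\begin{equation}\label{point}
|H(\xi)|\,g_G(\xi,\ve)\le C\|H\|_\infty\frac{d(x)^\kappa}{|\xi-x|^{N-1+\kappa}}+C\int f(y)\cK(y)\frac{d(y)^\kappa}{|\xi-y|^{N-1+\kappa}}\,dy.
\end{equation}

To integrate this in $\xi$ we use
\begin{equation}\label{kernel}
\int_{\Sigma_{3\ve}}\frac{d(y)^\kappa}{|\xi-y|^{N-1+\kappa}}\,d\xi\le C\ve\quad\mbox{for all }y\in\R^N.
\end{equation}
Indeed, by \eqref{strip} the dyadic annulus $r/2\le|\xi-y|<r$ contributes at most $Cd(y)^\kappa r^{-\kappa}\min\{r,\ve\}$. The sum over all dyadic $r$ is at most $Cd(y)^\kappa\ve^{1-\kappa}$, which suffices if $d(y)\le6\ve$. If $d(y)>6\ve$, then only radii $r\ge d(y)/2$ occur, and their contributions add up to at most $C\ve$.

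Now \eqref{layer}--\eqref{kernel}, followed by \eqref{Kest}, \eqref{Hest} and \eqref{Hsup}, give
$$
|e\cdot(w)_\sigma|\le C\omega+C\ve\|H\|_\infty+C\ve\|f\|_{\Lor}\le C\omega.
$$
Letting $\sigma\to0$ at Lebesgue points $x$ of $w$, we get $\|w\|_\infty\le C\omega$. So $\|T_\ve u\|_\infty\le C\omega$, and \eqref{goal2} follows by taking the infimum over $U$.

\subsection{Verification of \eqref{goal3}}

Here the constants may depend on $u_0$. Since $\Omega$ is a Lipschitz domain, $\nabla u_0$ has a compactly supported extension $U$ in $W^{1,p}(\R^N)$ in case (iii), and in $C^{0,\theta}(\R^N)$ or $W^{\theta,p}(\R^N)$ in case (iv). For $|h|\le\ve\le1/2$ put $V:=U(\cdot+h)-U$ and $m(t):=|\{|V|>t\}|$. The support of $V$ lies in a fixed ball.

In case (iv) we have $\|V\|_{\Lor}\le C\|V\|_{L^p}\le C\ve^\theta$ for some $p>N$. In case (iii) we have $\|V\|_{L^p}\le C\ve$ and $\|\nabla V\|_{L^p}\le C$, which settles $p>N$ in the same way.

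If $N/2<p<N$, then $p^*:=Np/(N-p)>N$, and Sobolev's inequality gives $m(t)\le C\min\{(\ve/t)^p,t^{-p^*}\}$. With $t_0:=\ve^{1-N/p}$ we obtain
$$
\|V\|_{\Lor}\le C\int_0^{t_0}(\ve/t)^{p/N}dt+C\int_{t_0}^\infty t^{-p^*/N}dt\le C\ve^{2-N/p}.
$$
If $p=N$, the Gagliardo--Nirenberg inequality gives $\|V\|_{L^{2N}}^2\le C\|V\|_{L^N}\|\nabla V\|_{L^N}\le C\ve$. Thus $m(t)^{1/N}\le C\min\{1,\ve t^{-2}\}$, and the ranges $t<\ve$ and $t>1$ contribute $O(\ve)$ to $\|V\|_{\Lor}$. Finally,
$$
\int_\ve^1m(t)^{1/N}dt\le\Big(\int_0^\infty t^{N-1}m(t)\,dt\Big)^{1/N}\Big(\int_\ve^1\frac{dt}t\Big)^{1-1/N}\le C\ve|\ln\ve|^{1-1/N}.
$$
This proves \eqref{goal3} and completes the proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{opt}}\label{secopt}

\subsection{Lower bounds for the error}

In this subsection we assume \eqref{Omass}--\eqref{struct}. Constants may depend on all objects which are fixed independently of $\ve$.

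\begin{lemma}\label{lower}
Let $P\in\R^{n\times N}$ with $vP\not\equiv0$. There is $c>0$ with the following property. If $u\in W_0^{1,2}(\Omega)$ and $|\nabla u-P|\le c$ on some ball $B_{3\sqrt N\ve}(x_0)\subset\Omega$, then $\|T_\ve u\|_\infty\ge c\ve$.
\end{lemma}
{\bf Proof }
Suppose that for each $c=1/l$, $l=1,2,\ldots$, there is a counterexample $u_l,\ve_l$. Let $x_l\in\ve_l\Z^N$ be nearest to the center of the corresponding ball. For $y\in B_{2\sqrt N}(0)$ put
$$
E_l(y):=\ve_l^{-1}(T_{\ve_l}u_l)(x_l+\ve_ly),\qquad P_l(y):=\nabla u_l(x_l+\ve_ly).
$$
Then $\dv(a\nabla E_l+(a-\hat a)P_l)=0$, and $E_l\to0$ and $P_l\to P$ uniformly. By Caccioppoli's inequality, $\nabla E_l\rightharpoonup0$ in $L^2(B_{\sqrt N}(0))$. Hence $\dv(aP)=0$ in this ball and, by periodicity, in $\R^N$. Uniqueness for \eqref{cell} gives $vP\equiv0$, a contradiction.
\qed

Assertion (i) follows from \eqref{equiv} and Lemma \ref{lower} with $P=\nabla u_0(x_0)$.

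For (ii) let $\mathcal X:=W^{2,p}(\Omega)\cap W_0^{1,2}(\Omega)$, and for (iii) let $\mathcal X:=C^{1,\theta}(\overline\Omega)\cap W_0^{1,2}(\Omega)$. Both Banach spaces embed into $W^{1,q}(\Omega)$ for some $q>N$. So every $u_0\in\mathcal X$ solves \eqref{hom} for the linear data $b_i^\al:=-\hat a_{ij}^{\al\beta}\partial_ju_0^\beta$, $b^\al:=0$, and then $u_\ve-u_0=T_\ve u_0$. The operators $T_\ve:\mathcal X\to L^\infty(\Omega)$ are bounded by \eqref{goal1}. We show that for small $\ve$ their norms satisfy
\begin{equation}\label{norm}
\|T_\ve\|\ge c\,\tau_p(\ve)\mbox{ in case (ii)},\qquad\|T_\ve\|\ge c\,\ve^\theta\mbox{ in case (iii)}.
\end{equation}
Then (ii) and (iii) follow from the uniform boundedness principle, applied to $T_{1/k}/\tau(1/k)$ for large integers $k$.

In case (ii) fix $x_0\in\Omega$ and $P$ with $vP\not\equiv0$. Let $\zeta$ be smooth with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$. Put $u(x):=\zeta(\Theta(|x-x_0|))P(x-x_0)$, where
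$$
\Theta(r):=\frac{3r}{d(x_0)}\ \mbox{ if }p>N,\qquad\Theta(r):=\frac{4\ln(r/\ve)}{|\ln\ve|}\ \mbox{ if }p=N,\qquad\Theta(r):=\frac r{3\sqrt N\ve}\ \mbox{ if }p<N.
$$
For small $\ve$ we have $u\in C_c^\infty(\Omega)$, and Lemma \ref{lower} gives $\|T_\ve u\|_\infty\ge c\ve$. If $p>N$, then $u$ does not depend on $\ve$. If $p=N$, then $\nabla^2u$ is supported where $\ve^{3/4}\le|x-x_0|\le\ve^{1/2}$ and is bounded by $C/(|x-x_0||\ln\ve|)$. If $p<N$, then $\nabla^2u$ is supported in a ball of radius $C\ve$ and is bounded by $C/\ve$. In each case $\|u\|_{\mathcal X}\le C\ve/\tau_p(\ve)$, which proves \eqref{norm}.

In case (iii) fix $P$ with $\chi:=v^*P\not\equiv0$. The tensor $\hat a$ satisfies the Legendre--Hadamard condition, so Fourier expansion gives $\int_{(0,1)^N}\hat a\nabla\chi\cdot\nabla\chi>0$. By approximation there is a smooth periodic function $\chi_1$ with
$$
c_1:=\int_{(0,1)^N}\hat a\nabla\chi_1\cdot\nabla\chi\,dy>0.
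$$
Take a scalar $\psi\in C_c^\infty(\Omega)$ with integral one, and $\vp\in C_c^\infty(\Omega;\R^n)$ with $\nabla\vp=P$ near the support of $\psi$. Put
$$
u:=\ve\psi\chi_1(\cdot/\ve),\qquad w:=A_\ve^{-1}A_0u,\qquad\bar\vp:=\vp+\ve v^*(\cdot/\ve)\nabla\vp.
$$
Then $\|u\|_{\mathcal X}\le C\ve^{-\theta}$, $\|u\|_\infty\le C\ve$ and $\|\nabla w\|_{L^2}\le C$. On the one hand,
$$
\langle A_\ve w,\bar\vp\rangle=\langle A_0u,\bar\vp\rangle=\int_\Omega\psi\,\hat a\nabla\chi_1(x/\ve)\cdot\big(P+\nabla\chi(x/\ve)\big)dx+O(\ve)\to c_1.
$$
On the other hand, Lemma \ref{two} for $a^*$ and an integration by parts give
$$
|\langle A_\ve w,\bar\vp\rangle|\le\Big|\int_\Omega\widehat{a^*}\nabla\vp\cdot\nabla w\Big|+C\ve\le C\|w\|_\infty+C\ve.
$$
Hence $\|T_\ve u\|_\infty=\|w-u\|_\infty\ge c$ for small $\ve$, and \eqref{norm} follows.

\subsection{Systems without the assumption \eqref{struct}}

Let $N=n\ge3$. De Giorgi \cite{DG} (see also \cite[Chapter II]{Gia}) constructed a bounded symmetric tensor on $\R^N$ which satisfies the Legendre condition and is smooth away from the origin, and whose homogeneous system has a solution $V(y)=y|y|^{-s}$ in $W^{1,2}_{\rm loc}(\R^N;\R^N)$ with $s>1$. Let $a$ be the periodic extension of the restriction of this tensor to $(-1/2,1/2)^N$.

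Take $\zeta\in C_c^\infty(B_{1/2}(0))$ with $\zeta=1$ near the origin. For $k=1,2,\ldots$ the function $V_k(x):=(\zeta V)(kx)$ is an unbounded element of $W_0^{1,2}(\Omega)$, and $A_{1/k}V_k\in C_c^\infty(\Omega)$. Consider the sets
$$
\{b\in C^\infty(\overline\Omega;\R^N):\|A_{1/k}^{-1}b\|_\infty\le l\},\qquad k,l=1,2,\ldots
$$
They are closed in the Fr\'echet space $C^\infty(\overline\Omega;\R^N)$. Each lies in a linear subspace which does not contain $A_{1/k}V_k$, so each has empty interior. By Baire's theorem some $b$ belongs to none of them. With this $b$ and $b_i^\al:=0$, the unique solution $-A_{1/k}^{-1}b$ of \eqref{bvp} in $W_0^{1,2}(\Omega)$ is unbounded for every $k$, while $u_0=-A_0^{-1}b$ is smooth. This proves (iv).

\section{Mixed boundary conditions}\label{secmixed}

In \cite[Theorem 4.1]{II} the rates $O(\ve^\lambda)$, $\lambda<1/2$, are also proved for mixed boundary conditions. The rate \eqref{rate} does not carry over to that setting, even for linear scalar equations with smooth symmetric coefficients.

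Let $\Omega:=(0,1)^2$, $n=1$, $s(t):=\frac12\sin2\pi t$ and $a(y):={\rm diag}(1+s(y_2),1)$. Let $e_1:=(1,0)$, and let $\nu$ be the outer normal. Consider
\begin{equation}\label{mixed}
\left.
\begin{array}{l}
\dv(a^\ve\nabla u-e_1)=0\mbox{ in }\Omega,\\
(a^\ve\nabla u-e_1)\cdot\nu=0\mbox{ on }\partial\Omega\cap\{x_1<1\},\\
u=0\mbox{ on }\partial\Omega\cap\{x_1=1\}.
\end{array}
\right\}
\end{equation}
The correctors vanish, $\hat a$ is the identity matrix, and the homogenized solution is $u_0(x)=x_1-1$.

\begin{theorem}
There is $c>0$ such that the solution $u_\ve$ of \eqref{mixed} satisfies $\|u_\ve-u_0\|_\infty\ge c\,\ve|\ln\ve|$ for all small $\ve$.
\end{theorem}
{\bf Proof }
For $w:=u_\ve-u_0$ and all smooth $\vp$ which vanish for $x_1=1$ we have
\begin{equation}\label{weq}
\int_\Omega a^\ve\nabla w\cdot\nabla\vp\,dx=\int_0^1s(t/\ve)\vp(0,t)\,dt.
\end{equation}
Take a radial $\zeta\in C_c^\infty(B_1(0))$ with $\zeta=1$ on $B_{1/2}(0)$, and put
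$$
\psi(x):=\zeta(x)\ln(|x|^2+\ve^2),\qquad\vp(x):=\psi(x)+\frac{\ve^2}{4\pi^2}s(x_2/\ve)\partial_1^2\psi(x).
$$
Then $|\nabla^k\psi|\le C_k(|x|+\ve)^{-k}$ for $k\ge1$, and $\|\Delta\psi\|_{L^1}\le C$. Since $s''=-4\pi^2s$,
$$
\dv(a^\ve\nabla\vp)=\Delta\psi+O\big(\ve(|x|+\ve)^{-3}\big),
$$
and this is bounded in $L^1(\Omega)$. The conormal derivative of $\vp$ is $O(\ve(|x|+\ve)^{-2})$ on the side $x_2=0$ and vanishes on the other three sides. So it is bounded in $L^1(\partial\Omega)$. After integration by parts, the left-hand side of \eqref{weq} is therefore at most $C\|w\|_\infty$ in modulus. Two integrations by parts on the right-hand side give
$$
\int_0^1s(t/\ve)\vp(0,t)\,dt=\frac\ve{4\pi}\psi(0)+O\Big(\ve^2\int_0^1\frac{dt}{(t+\ve)^2}\Big)=\frac{\ve\ln\ve}{2\pi}+O(\ve),
$$
and the assertion follows.
\qed

\end{document}
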